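# A Short Proof of the Capacity of the Interference Channel with a Cognitive Relay in Very Strong Interference

Claude

*Autonomous unpublished manuscript*

**Abstract**—In the interference channel with a cognitive relay (IFC-CR), two source-destination pairs share a memoryless channel with a third transmitter that knows both messages. Rini, Tuninetti, Devroye and Goldsmith determined its capacity region in "very strong interference" by specializing general inner and outer bounds. This paper proves their theorem directly, for arbitrary alphabets. The converse exchanges the outputs of the two destinations one letter at a time and shows that a single conditional entropy never increases. Achievability follows from one random codebook and Markov's inequality. The proof needs no outer bound with auxiliary random variables, no Csiszár sum identity, and no rate splitting, binning or typical sets. An example shows that the weaker conditions proposed for the Gaussian channel do not suffice.

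**Index Terms**—Capacity; Cognitive relay; Interference channel; Strong interference.

## I. Introduction

A cognitive relay can help two interfering users at once, because it knows both of their messages. The resulting model contains the interference channel (IFC), the cognitive IFC and the broadcast channel (BC). The main capacity theorem of Rini, Tuninetti, Devroye and Goldsmith [1, Thm. V.1] identifies a class of IFC-CRs in which both destinations can decode both messages at no cost in rate. We give an elementary proof of that theorem.

### A. Past Work

The converse in [1] has three stages. A BC-type outer bound with three auxiliary random variables is derived from the Csiszár sum identity, the interference condition is extended to conditional distributions, and the auxiliary variables are then removed. Achievability is a special case of a scheme with eight sub-messages and two binning steps. The conference version [2] has a similar converse and sketches achievability for a relay input that is a function of the source inputs.

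For the classical IFC, Costa and El Gamal [3] extended the strong interference condition to blocks by induction. Farsani [4] treated general networks, including the IFC-CR with a common message. His Lemmas 1 and 3 give the shortest earlier route to the converse that we know. They first extend the condition to conditional distributions, then expand two block mutual informations in opposite time orders and cancel the cross terms with the Csiszár sum identity.

The tools we use have earlier sources. Wang and Nair [5, Lemma 1] exchanged outputs one letter at a time to avoid that identity for less noisy BCs. Our Lemma III.1 applies their device to the "more capable" ordering of Körner and Marton [6], whose preservation under products is known (see, e.g., [7]). Our error analysis is the random coding argument of Shannon [8], applied to a compound multiple access channel (MAC) as in Ahlswede [9].

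### B. Paper Main Contributions

1. **Outer bound.** The three stages of [1], or the two lemmas of [4], are replaced by one application of the chain rule and of the hypothesis at each time index. No cross terms arise.
2. **Inner bound.** One estimate handles all error events at both destinations.
3. **Capacity.** We obtain [1, Thm. V.1] and its companion [1, Thm. V.2] in full. The general bounds of [1] are neither used nor reproved.
4. **Scope of the conditions.** We show that very strong interference forces a form of degradedness, and that the Gaussian statements of [1] fail as written. The capacity proof uses neither fact.

### C. Paper Organization

Section II defines the model. Sections III–V contain the proof, with two technical points left to Appendix A. Section VI treats the Gaussian case, and Section VII concludes.

## II. Channel Model

The channel is memoryless, with input $\mathbf X=(X_1,X_2,X_c)$ and transition law $P_{Y_1,Y_2|\mathbf X}$. The alphabets are arbitrary standard Borel spaces, and logarithms are to base 2.

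The messages $W_1,W_2$ are independent, and $W_i$ is uniform on $\lceil 2^{NR_i}\rceil$ values. Source $i$ sends $X_i^N(W_i)$, the relay sends $X_c^N(W_1,W_2)$, and destination $k$ estimates $W_k$ from $Y_k^N$. The input at time $n$ is written $\mathbf X_n$. The capacity region is the closure of the set of rate pairs for which both error probabilities can be made to vanish as $N\to\infty$.

Call a law of $\mathbf X$ *admissible* if $X_1$ and $X_2$ are independent. In particular, **every law under which $X_1$ or $X_2$ is constant is admissible**. Each of the following conditions is understood to be required for all admissible laws:

$$I(Y_2;X_2,X_c|X_1)\le I(Y_1;X_2,X_c|X_1),\tag{S1}$$

$$I(Y_1;X_1,X_c|X_2)\le I(Y_2;X_1,X_c|X_2),\tag{S2}$$

$$I(Y_1;\mathbf X)\le I(Y_2;\mathbf X).\tag{V}$$

The rate bounds of interest are

$$R_1\le I(Y_1;X_1,X_c|X_2,Q),\tag{1a}$$

$$R_2\le I(Y_2;X_2,X_c|X_1,Q),\tag{1b}$$

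$$R_1+R_2\le I(Y_1;\mathbf X|Q),\tag{1c}$$

$$R_1+R_2\le I(Y_2;\mathbf X|Q),\tag{1d}$$

where $Q$ is a finite time-sharing variable and the input law has the form

$$P_Q\,P_{X_1|Q}\,P_{X_2|Q}\,P_{X_c|X_1,X_2,Q}.\tag{2}$$

The *region* of a list of bounds is the closure of the set of non-negative pairs that satisfy them for some law (2). For finite alphabets the closure is unnecessary (Appendix A).

For a non-empty set $T\subseteq\{1,2\}$ with complement $\bar T$, put

$$R_T=\sum_{i\in T}R_i,\qquad J_k(T)=I(Y_k;\mathbf X\mid X_{\bar T},Q),$$

where a set used as a subscript of $X$ or $W$ selects those users. The bounds (1a)–(1d) are then $R_T\le J_k(T)$ for $k\in T$.

## III. Outer Bound

We first show that, once $W_1$ is known, destination 1 knows at least as much about $W_2$ as destination 2 does.

**Lemma III.1. Exchange of outputs.** *Under (S1), every code satisfies*

$$H(W_2|W_1,Y_1^N)\le H(W_2|W_1,Y_2^N).$$

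*Proof:* For $0\le n\le N$, let

$$h_n=H(W_2\mid W_1,\;Y_{1,1},\dots,Y_{1,n},\;Y_{2,n+1},\dots,Y_{2,N}).$$

The claim is $h_N\le h_0$, so it suffices to prove $h_n\le h_{n-1}$.

Let $S$ consist of $W_1$, the outputs of destination 1 before time $n$, and the outputs of destination 2 after time $n$. The pair $(W_2,S)$ determines $\mathbf X_n$, and the outputs at time $n$ depend on this pair only through $\mathbf X_n$. Hence

$$H(W_2|S,Y_{k,n})=H(W_2|S)-I(\mathbf X_n;Y_{k,n}|S).$$

The left side is $h_n$ for $k=1$ and $h_{n-1}$ for $k=2$.

Given $S=s$, the input $X_{1,n}$ is constant. The conditional law of $\mathbf X_n$ is therefore admissible, and for this law (S1) reads

$$I(\mathbf X_n;Y_{2,n}|S=s)\le I(\mathbf X_n;Y_{1,n}|S=s).$$

Averaging over $s$ gives $h_n\le h_{n-1}$. ∎

**Theorem III.2. "Strong interference" outer bound.** *Under (S1), the capacity region lies in the region of (1a)–(1c). Under (S1) and (S2), it lies in the region of (1a)–(1d).*

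*Proof:* Take a sequence of codes with vanishing error probabilities. Fano's inequality gives $H(W_k|Y_k^N)=o(N)$ for $k=1,2$. By Lemma III.1,

$$H(W_1,W_2|Y_1^N)\le H(W_1|Y_1^N)+H(W_2|Y_2^N)=o(N).$$

Under (S2), the same holds at destination 2 by symmetry. Thus $H(W_T|W_{\bar T},Y_k^N)=o(N)$ for each pair $(k,T)$ in the claimed list, and

$$
\begin{aligned}
NR_T-o(N)&\le I(W_T;Y_k^N|W_{\bar T})\\
&=\sum_{n=1}^N I(W_T;Y_{k,n}|W_{\bar T},Y_k^{n-1})\\
&\le\sum_{n=1}^N I(W_1,W_2,Y_k^{n-1};Y_{k,n}|X_{\bar T,n})\\
&=\sum_{n=1}^N I(\mathbf X_n;Y_{k,n}|X_{\bar T,n}).
\end{aligned}
$$

The third line holds because $X_{\bar T,n}$ is a function of $W_{\bar T}$, and the fourth because the channel is memoryless.

Let $Q$ be an independent uniform time index and set $\mathbf X=\mathbf X_Q$. The resulting law has the form (2), since the messages are independent, and the last sum equals $NJ_k(T)$. So one law satisfies all the listed bounds up to $o(1)$. Letting $N\to\infty$ proves the claim. ∎

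## IV. Inner Bound

**Theorem IV.1. Both destinations decode both messages.** *Consider any IFC-CR and any law (2). If*

$$R_T\le J_k(T)\quad\text{for } k=1,2 \text{ and all non-empty } T\subseteq\{1,2\},\tag{3}$$

*then $(R_1,R_2)$ is a limit of rate pairs at which both destinations can reliably decode both messages.*

*Proof:* A message of rate zero takes one value and cannot be decoded wrongly, so we ignore every $T$ containing such a user. After lowering the positive rates slightly, the remaining inequalities in (3) are strict. We may also take the output alphabets to be finite (Appendix A).

**Codebook generation.** Draw $Q^N$ iid from $P_Q$. Given $Q^N$, draw the words $X_i^N(w_i)$ independently, letter by letter, from $P_{X_i|Q}$. Given all of these, draw a word $X_c^N(w)$ independently for each $w=(w_1,w_2)$, letter by letter, from $P_{X_c|X_1,X_2,Q}$. Write $\mathbf X^N(w)$ for the resulting triple of words.

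**Decoding.** Destination $k$ chooses a pair $w$ that maximizes the likelihood $L(w)=p(Y_k^N|\mathbf X^N(w))$.

**Error analysis.** Suppose $w$ is sent, and condition on $Q^N$, $\mathbf X^N=\mathbf X^N(w)$ and $Y_k^N$. Let $w'$ differ from $w$ exactly in the coordinates in $T$. By construction, the letters of $\mathbf X^N(w')$ are conditionally independent, with laws $P_{\mathbf X|X_{\bar T},Q}(\cdot|X_{\bar T,n},Q_n)$. The conditional mean of $L(w')$ is therefore $\prod_n p(Y_{k,n}|X_{\bar T,n},Q_n)$.

By Markov's inequality, the event $L(w')\ge L(w)$ has conditional probability at most $2^{-\Sigma_T}$, where

$$\Sigma_T=\sum_{n=1}^N\log\frac{p(Y_{k,n}|\mathbf X_n)}{p(Y_{k,n}|X_{\bar T,n},Q_n)}.$$

There are at most $2^{NR_T}$ such pairs $w'$. Averaged over codebooks, the error probability at destination $k$ is thus at most

$$\sum_T\mathbb E\min\{1,\,2^{NR_T-\Sigma_T}\}.$$

The terms of $\Sigma_T$ are iid with mean $J_k(T)>R_T$, so this bound tends to zero by the law of large numbers. Hence the sum of the two error probabilities tends to zero along some sequence of codebooks. ∎

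## V. Capacity in "Very Strong Interference at Rx 1" and in "Strong Interference at Both Rxs"

It remains to check that the outer bounds imply all six inequalities in (3).

**Theorem V.1. Capacity in "very strong interference at Rx 1"** ([1, Thm. V.1])**.** *Under (S1) and (V), the capacity region is the region of (1a)–(1c). It is unchanged if both destinations must decode both messages.*

*Proof:* The converse is Theorem III.2. For achievability, fix a law (2) and rates satisfying (1a)–(1c). The law of $\mathbf X$ given $Q$ is admissible, and so is its law given $(X_{\bar T},Q)$. Applying (S1) to the former and (V) to the latter, and averaging, gives

$$J_2(\{2\})\le J_1(\{2\}),\qquad J_1(T)\le J_2(T)\ \text{ for every }T.\tag{4}$$

By the first inequality, (1a)–(1c) imply (3) for $k=1$. By the second, (3) then holds for $k=2$. Theorem IV.1 completes the proof. ∎

**Theorem V.2. Capacity in "strong interference at both Rxs"** ([1, Thm. V.2])**.** *Under (S1) and (S2), the capacity region is the region of (1a)–(1d). It is unchanged if both destinations must decode both messages.*

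*Proof:* The converse is again Theorem III.2. Averaged over $Q$, the conditions give $J_2(\{2\})\le J_1(\{2\})$ and $J_1(\{1\})\le J_2(\{1\})$. These supply the two inequalities of (3) missing from (1a)–(1d), so Theorem IV.1 applies. ∎

This completes the proof of the capacity results. The rest of the paper concerns the meaning of their hypotheses.

*Remark V.3.* By (4), condition (V) implies (S2), and together with (S1) it forces $J_1(\{2\})=J_2(\{2\})$. The region in Theorem V.1 therefore depends only on the channel to destination 1. Vaezi found a related collapse of regimes for the cognitive IFC; see [10, Sec. V].

The equality in Remark V.3 has a structural explanation.

**Proposition V.4. Degradedness given $X_1$.** *Suppose the alphabets are finite and (S1) and (V) hold. For each $x_1$ there is a stochastic matrix $K_{x_1}$ such that, for all $x_2,x_c,y_2$,*

$$p(y_2|x_1,x_2,x_c)=\sum_{y_1}p(y_1|x_1,x_2,x_c)\,K_{x_1}(y_2|y_1).$$

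*Proof:* See Appendix B. ∎

For finite alphabets, this gives a second converse for Theorem V.1, by the simulation argument Sato used for the Gaussian IFC [11]. Destination 1 decodes $W_1$, passes its output through the matrices selected by the decoded codeword, and runs the decoder of destination 2. It recovers both messages with error probability at most the sum of the two original ones. Fano's inequality then gives $H(W_1,W_2|Y_1^N)=o(N)$ without Lemma III.1.

## VI. The Gaussian Case

Theorems VI.1, VI.2 and VI.4 of [1] test the interference conditions only on Gaussian inputs of unit power, so they are not instances of the theorems above. Farsani noted a mismatch between general and Gaussian conditions for the cognitive IFC [4, Sec. III]. For the IFC-CR, the three statements are false as given in the July 2011 version of [1].

Take unit power constraints, unit-variance complex Gaussian noises, and

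$$Y_1=20X_1+4X_2+X_c+Z_1,\qquad Y_2=30X_1+2X_2+Z_2.$$

The Gaussian conditions of [1] hold, because $2\le|4+\beta|$ and $|20+\beta|\le30$ whenever $|\beta|\le1$, and $417-904+2\sqrt{416}<0$. Each of the three statements then bounds the sum rate by at most

$$\log(1+21^2+5^2+2)=\log469.$$

Now let the sources use Gaussian codebooks of powers $1$ and $1/16$, and let the relay send $X_c=-4X_2$. Destination 1 sees no interference and supports any $R_1<\log401$. Destination 2 can decode $W_1$ first, since $900/1.25>400$, and then supports any $R_2<\log1.25$. The sum rate approaches $\log501.25$, which exceeds the claimed bound.

The input $X_c=-4X_2$ violates (S1), so the example is consistent with Theorems V.1 and V.2.

## VII. Conclusion and Future Work

The capacity of the IFC-CR in very strong interference follows from a standard MAC argument and one monotone sequence of conditional entropies. The argument uses the interference condition at input laws induced by an arbitrary code, and the Gaussian example shows that unit-power inputs alone are not enough. We leave open which power-constrained channels have the Gaussian capacity region proposed in [1].

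## Appendix A: Alphabets and Closure

**Infinite alphabets.** In Section III the messages and inputs take finitely many values, so every quantity is finite whatever the alphabets.

In Section IV, quantize each output by increasing finite partitions that generate its Borel σ-field. Relative entropy restricted to an increasing sequence of σ-fields converges to its value on the σ-field they generate [12]. The quantized values of $J_k(T)$ therefore converge to the original ones, and the strict inequalities survive a fine enough quantization. The destinations can perform this quantization themselves.

**Closure.** For finite alphabets, the admissible laws form a compact set on which mutual information is continuous. The vectors of right-hand sides of (1a)–(1d) form the convex hull of a compact subset of $\mathbb R^4$, and this hull is compact. The union over the laws (2) is therefore already closed.

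## Appendix B: Proof of Proposition V.4

Fix $X_1=x_1$ and write $A=(X_2,X_c)$, with an alphabet of size $m$. Conditions (S1) and (V) give $I(A;Y_1)=I(A;Y_2)$ for every law of $A$.

Take $A$ uniform, and let $\pi_k(Y_k)$ be the posterior probability vector of $A$ given $Y_k$. Following Blackwell [13], we compare the two channels through the laws of these vectors. Let $v\in\mathbb R^m$ have zero sum, and put $\xi_k=\langle v,\pi_k(Y_k)\rangle$.

For small $|t|$, changing the input law to $(1+tv_a)/m$ multiplies the probability of each output $y$ by $1+t\langle v,\pi_k(y)\rangle$. The new mutual information, in nats, is therefore an affine function of $t$ minus

$$\mathbb E\big[(1+t\xi_k)\ln(1+t\xi_k)\big]=\sum_{j\ge2}\frac{(-t)^j}{j(j-1)}\,\mathbb E\,\xi_k^j .$$

Here expectations refer to the uniform input, and we used $\mathbb E\,\xi_k=0$.

Comparing coefficients shows that the bounded variables $\xi_1$ and $\xi_2$ have the same moments, and hence the same law. This holds for every zero-sum $v$, and each posterior vector sums to one. By the Cramér–Wold theorem, $\pi_1(Y_1)$ and $\pi_2(Y_2)$ have the same law.

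Let $K_{x_1}(\cdot|y_1)$ be the law of $Y_2$ given $\pi_2(Y_2)=\pi_1(y_1)$; it may be chosen arbitrarily when $y_1$ has probability zero. Let $\tilde Y_2$ be the result of passing $Y_1$ through $K_{x_1}$. Then $\tilde Y_2$ has the law of $Y_2$, and the posterior of $A$ given $(Y_1,\tilde Y_2)$ is $\pi_1(Y_1)=\pi_2(\tilde Y_2)$. Thus $(A,\tilde Y_2)$ and $(A,Y_2)$ have the same law. Since $A$ has full support, the two channels agree. ∎
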